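\documentclass[onecolumn,aps,pre]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{Cut and rattler anomalies in the heat transport of banded harmonic networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the heat conductance $G$ of a quasi one-dimensional harmonic network of length $L$, in which each mass is tied to $b\ge2$ neighbors on either side by independent ``glassy'' springs, $P(w)=sw^{s-1}$. Above the percolation threshold, apart from at most one marginal value of $s$, we prove that $\av{G}\simeq \mathcal{C}L^{-1/\beta}$ with $\beta=\min\{2,\ sb(b{+}1)/2,\ 1{+}4bs\}$. The prefactor and the limiting distribution of the transmission are expressed through two static resistor-network constants. The third exponent has no counterpart in the nearest-neighbor chain. It comes from resonances of loosely bound masses, and it dominates in a window of $s$ that opens at $b=16$.
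\end{abstract}

\maketitle

\section{Introduction}

In a disordered harmonic chain, heat is carried by the long waves that escape Anderson localization. The conductance therefore follows an anomalous law $G\propto1/L^{\alpha}$ \cite{RG,Dhar}. For random masses, $\alpha=1/2$ (free ends) and $\alpha=3/2$ (fixed ends) have been established rigorously \cite{Verheggen,AH}.

Weinberg, de Leeuw, Kottos and Cohen \cite{WLKC} studied banded networks with glassy springs. They argued from the clean dispersion relation that a network of bandwidth $b$ behaves at low frequency as a single channel. For $b=1$ they found a duality with the weakly disordered Anderson model, and they calculated $G$ from the weak-disorder transmission formula of Abrikosov \cite{Abrikosov}, whose use they tested numerically.

The case $b=1$ is now well understood. For $s>1$ the inverse localization length is $\gamma\propto\omega^{\min(2,s)}$, up to a logarithm at $s=2$ \cite{Ziman}, with known prefactors \cite{BT}. Scaling arguments and numerics give $\alpha=1/\min(2,s)$ \cite{AOI,Ash}. For wider networks there is a numerical scaling study at moderate disorder \cite{BZFK}, and it is known that parallel chains shift the threshold of \emph{static} conduction \cite{HBWA}. We know of no determination of $\alpha$ for a glassy network with $b>1$.

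\section{Scope}

We treat every $b\ge2$, with no weak-disorder or one-parameter scaling assumption. We obtain the exponent $\alpha$, the prefactor, and the formula that replaces Abrikosov's. The tool is an exact extension of the duality of Ref.~\cite{WLKC}. The network is indeed equivalent to a single channel, but the masses of that channel depend on frequency. Their resonances can change $\alpha$ even when the local resistance has finite variance.

Several ingredients are borrowed. Resonant scattering of phonons by soft modes is familiar in glasses \cite{soft}, and side resonances are known to generate Cauchy disorder in flat-band ladders \cite{Luck}. The function $\Psi_a$ below is the generalized Lyapunov exponent that Texier \cite{Texier} derived for a single channel with an uncorrelated L\'evy potential. The proofs use standard devices: harmonic coordinates, Widman's hole filling, a Wegner-type estimate, phase averaging, Ottaviani's maximal inequality, and the regular boxes of multiscale analysis.

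Sections~III--V define the model and state the result. Section~VI derives the duality. Sections~VII--IX reduce it to a product of $2\times2$ matrices with controlled error, and Section~X analyzes that product. Sections~XI--XIII deduce the transmission and the conductance.

\section{The model}

Unit masses occupy the sites $1,\dots,L$. Each pair with $1\le|n-m|\le b$ is joined by a spring $w_{nm}$, and $(\bm{W}q)_n=\sum_m w_{nm}(q_n-q_m)$. There is no pinning. The gap between sites $n$ and $n{+}1$ is called bond $n$.

Langevin baths with friction $\eta$ act on the two end masses. With $\lambda=\omega^2$, the response to a unit force at site $L$ obeys
\begin{equation}\label{response}
(\bm{W}-\lambda)q=f,\qquad f_1=i\eta\omega q_1,\qquad f_L=i\eta\omega q_L+1,
\end{equation}
with $f_n=0$ elsewhere. The transmission and the conductance are \cite{Dhar}
\begin{equation}\label{G}
g=4\eta^2\omega^2|q_1|^2\le1,\qquad G=\int_0^\infty\frac{d\omega}{2\pi}\,g .
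\end{equation}

\section{The disorder}

The springs are independent, with density $sw^{s-1}$ on $(0,1)$. We regard the sample as a piece of an infinite network. By Dirichlet's integral, a sum of $j$ springs satisfies
\begin{equation}\label{dirichlet}
\Prob(\text{sum}<x)=\frac{\Gamma(1+s)^j}{\Gamma(1+js)}\,x^{js},\qquad x\le1 .
\end{equation}
Two sums matter. One is $\kappa_n$, the sum of the $B=b(b+1)/2$ springs that span bond $n$. The other is $d_n$, the sum of the $2b$ springs attached to site $n$.

One expects a wave to be strongly reflected by a \emph{cut}, where $\kappa_n$ is of order $\omega$, and by a \emph{rattler}, where $|d_n/\lambda-1|$ is of order $\omega$. Their densities are of order $\omega^S$ and $\omega^Q$, and they compete with Rayleigh scattering of order $\omega^2$. Here
\begin{equation}\label{beta}
S=sB,\qquad Q=1+4bs,\qquad \beta=\min\{2,S,Q\}.
\end{equation}
\emph{Throughout we assume $b\ge2$ and $S>1$, and we exclude the marginal case $S=\beta=2$.} Thus $1<\beta\le2$.

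\section{Resistor-network perspective and the scaling law}

Interpret the $w_{nm}$ as conductances and pass a unit current along the network. Let $r_n$ be the voltage drop on bond $n$. For the infinite network define
\begin{equation}
\mu=\av{r_0},\qquad c=\mu^{-1/2},\qquad \sigma^2=\sum_n\text{Cov}(r_0,r_n).
\end{equation}
Appendix~A shows that $0<\mu<\infty$, and that $0<\sigma^2<\infty$ if $S>2$. The resistivity $\mu$ fixes the speed of sound $c$.

To the three mechanisms (Rayleigh, cut, rattler) we assign an exponent, an index and a coefficient:
\begin{equation}\label{table}
\begin{array}{lll}
\beta_1=2,\quad & a_1=2,\quad & \gamma_1=\dfrac{c^2\sigma^2}{8},\\[3mm]
\beta_2=S, & a_2=S, & \gamma_2=\dfrac{\pi\,\Gamma(1+s)^B\,(c/2)^S}{2\sin(\pi S/2)\,\Gamma(1+S)},\\[3mm]
\beta_3=Q, & a_3=1, & \gamma_3=\dfrac{\pi\,\Gamma(1+s)^{2b}}{2c\,\Gamma(2bs)} .
\end{array}
\end{equation}
With sums over those mechanisms that have $\beta_i=\beta$, set
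\begin{equation}\label{Theta}
\gamma(\omega)=\omega^\beta\sum_i\gamma_i,\qquad
\Theta(u)=\sum_i\gamma_i\Psi_{a_i}(u),\qquad
\Psi_a(u)=\frac{2\cosh(\pi u)\,\Gamma(\frac{1+a}{2}+iu)\,\Gamma(\frac{1+a}{2}-iu)}{\pi\,\Gamma(\frac a2)\,\Gamma(1+\frac a2)} .
\end{equation}
In particular $\Psi_2=2(\frac14+u^2)$ and $\Psi_1=(4/\pi)\,u\coth(\pi u)$.

\medskip\noindent{\bf Main result.}
{\it Let the contacts be matched, $\eta=c$. If $\omega\to0$ with $L\omega^\beta\to t\in(0,\infty)$, then $g$ converges in distribution, and
\begin{align}
\av{P_{-\frac12+iu}(2/g-1)}&\ \longrightarrow\ e^{-t\,\Theta(u)},\label{law}\\
\av{g}&\ \longrightarrow\ \int_0^\infty du\,\frac{2\pi u\tanh(\pi u)}{\cosh(\pi u)}\,e^{-t\,\Theta(u)},\label{gmean}
\end{align}
where $P_\nu$ is the Legendre function. Moreover,
\begin{equation}\label{main}
\lim_{L\to\infty}L^{1/\beta}\av{G}=\Gamma\Big(1+\frac1\beta\Big)\int_0^\infty du\,\frac{u\tanh(\pi u)}{\cosh(\pi u)}\,\Theta(u)^{-1/\beta}.
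\end{equation}
For any other fixed $\eta>0$, $L^{1/\beta}\av{G}$ stays between two positive constants as $L\to\infty$.}

\medskip
The limiting distribution has $\av{\ln g}=-2\gamma L$, so $\gamma(\omega)$ is the inverse localization length in this limit. When Rayleigh scattering alone dominates, \Eq{gmean} is Abrikosov's formula.

\section{Duality}

Take any interval $J$, label its sites $1,\dots,L$, and keep only the springs inside it. Let $(\bm W-\lambda)q=f$ with arbitrary $f$. Let $\xi_i=q_{i+1}-q_i$ be the strain of bond $i$, and $\tau_i$ the total tension of the springs that span it. Then
\begin{equation}
\tau=\bm A\xi,\qquad \bm A=\sum_e w_e\,1_e1_e^T\ \ge\ \text{diag}(w_{i,i+1}),
\end{equation}
where $1_e$ indicates the bonds spanned by the spring $e$. Put $\bm R=\bm A^{-1}$. A unit current corresponds to $\tau\equiv1$, so the voltage drops in $J$ are $r_i=\sum_jR_{ij}$. Define the symmetric matrix
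\begin{equation}\label{K}
K_{nm}=-\sum_{i<n}\sum_{j\ge m}R_{ij}\qquad(n\le m).
\end{equation}

Force balance gives $\tau_j=\sum_{m>j}(\lambda q+f)_m$. Insert this in $q_n=q_1+\sum_{i<n}(\bm R\tau)_i$, and use
$\sum_{i<n}\sum_{j<m}R_{ij}=K_{nm}+\sum_{i<\min(n,m)}r_i$.
The outcome is the exact representation
\begin{equation}\label{dual}
q=\psi+\bm K(\lambda q+f),\qquad \psi_{n+1}-\psi_n=r_n\tau_n .
\end{equation}
So $\psi$ is the displacement of a nearest-neighbor chain with compliances $r_n$ and mass operator $(1-\lambda\bm K)^{-1}$. The first and last rows of $\bm K$ vanish, hence $\psi=q$ at both ends. For $b=1$ one has $\bm K=0$ and $r_n=1/w_{n,n+1}$, which is the variable of Ref.~\cite{WLKC}.

Set $k=\omega/c$ and $p_n=\tau_n/(c\omega)$. At the ends set $p_0=-f_1/(c\omega)$, $p_L=f_L/(c\omega)$ and $r_L=0$. Let $f^\circ$ be $f$ with its two end values replaced by zero. The vector $v_n=(\psi_n,p_{n-1})^T$ obeys
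\begin{equation}\label{map}
p_n=p_{n-1}-kq_n-\frac{f^\circ_n}{c\omega},\qquad \psi_{n+1}=\psi_n+c\omega\,r_np_n .
\end{equation}
For \Eq{response} with $\eta=c$ we have $p_L-i\psi_L=1/(c\omega)$. Also $\text{Im}(q^\dagger f)=0$ gives $\text{Im}(\bar\psi_Lp_L)=-|q_1|^2$. Therefore
\begin{equation}\label{gv}
v_1=q_1(1,-i)^T,\qquad g=\frac{4|q_1|^2}{2|q_1|^2+|v_{L+1}|^2}.
\end{equation}

\section{Weak springs}

Below $\omega$ is small and $\ell=\lceil\ln^2(1/\omega)\rceil$. The positive constants $C$ and $\epsilon$ depend only on $b$ and $s$, and may change from line to line. We write $X\lesssim Y$ for $X\le C\ell^CY$, and $O(\omega^\infty)$ for a term smaller than every power of $\omega$. A spring is \emph{weak} if $w<\omega^{0.1}$.

\emph{Locality.} An \emph{anchor} is a run of $2b$ bonds whose nearest-neighbor springs all exceed $1/2$. An interval is \emph{regular} if all its springs exceed $\omega^{20/s}$, and any $\ell$ consecutive bonds in it contain at least $\epsilon\ell$ disjoint anchors. By the binomial tail bound, an interval of length at most $\omega^{-3}$ is regular with probability $1-O(\omega^{10})$.

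Let $\xi=\bm R\delta_i$, and let $\mathcal E_j=\sum w_e(1_e^T\xi)^2$, summed over the springs that span only bonds $\ge j$. Suppose that the bonds $j{-}b,\dots,j{+}b{-}1$ form an anchor to the right of $i$. Multiplying $\bm A\xi=\delta_i$ by the restriction of $\xi$ to the bonds $\ge j$ gives
\[
\mathcal E_{j+b}\le\mathcal E_j\le C\sum_{|l-j|<b}\xi_l^2\le 2C\,(\mathcal E_{j-b}-\mathcal E_{j+b}).
\]
Thus $\mathcal E$ drops by a fixed factor at each anchor. The total energy is $R_{ii}\le\omega^{-20/s}$, and $\xi_j^2\le\omega^{-20/s}\mathcal E_j$. In a regular interval it follows that
\begin{equation}\label{decay}
|R_{nm}|,\ |K_{nm}|\le e^{-\epsilon|n-m|}\qquad\text{for }|n-m|>\ell .
\end{equation}

For regular intervals $J\subset J'$ we have $\bm R'\delta_i-\bm R\delta_i=\bm R'(\delta_i-\bm A'\bm R\delta_i)$. The bracket is supported within $b$ of the ends of $J$. Hence, at distance $3\ell$ or more from those ends, the values of $r_n$ and $K_{nm}$ in $J$ and in $J'$ agree up to $O(\omega^\infty)$.

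A site is \emph{quiet} if no weak spring lies within $3\ell$ of it. Since $R_{ij}^2\le R_{ii}R_{jj}$ and $R_{ii}\le1/w_{i,i+1}$, a quiet site of a regular interval has
\begin{equation}\label{quiet}
\sum_m|K_{nm}|\lesssim\omega^{-0.1}.
\end{equation}

The next estimates concern sites at distance at least $3\ell$ from the ends of a regular interval. They use the maximum principle, and the fact that a unit current produces a drop of at most $1/w$ on a spring $w$. In particular the potential varies by at most $4b$ on an anchor.

\emph{Cuts.} Choose an anchor within $\ell$ on each side of bond $n$. They are joined by $B$ paths with no spring in common, namely the arithmetic progressions with steps $1,\dots,b$. If one path has all its springs above $1/x$, with $x\ge1$, the maximum principle between the anchors gives $|r_n|\lesssim x$. Let $r'_n$ be the drop computed in the \emph{window} of radius $5\ell$ around $n$. Then
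\begin{equation}\label{rtail}
\Prob(|r'_n|>x)\lesssim x^{-S}+\omega^{10}.
\end{equation}

Call bond $n$ an \emph{isolated cut} if the weak springs in its window are exactly those that span it. The other bonds then have drops at most $\omega^{-0.1}$. Summing the currents through the cut gives
\begin{equation}\label{rcut}
r'_n=1/\kappa_n+O(\omega^{-0.1}).
\end{equation}

Conversely, let $|r'_n|>\omega^{-1/2}$ in a regular window with at most $B$ weak springs. Each path contains exactly one of them, and on the nearest-neighbor path it is $w_{n,n+1}$. A spring that spans $n$ and is not weak would give $|r'_n|\le C\omega^{-0.1}$. So $n$ is an isolated cut. In every other case an additional weak spring is needed, at a cost $\lesssim\omega^{s/10}$. With $\theta=1/(40B)$, so that $2\theta S=s/20$, we get
\begin{equation}\label{noniso}
\Prob\big(|r'_n|>\omega^{2\theta-1},\ n\text{ is not an isolated cut}\big)\le\omega^{\beta+\epsilon}.
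\end{equation}

\emph{Rattlers.} Let $n\le m\le n+\ell$. By \Eq{K}, $K_{nm}$ is the voltage between site $n$ and the first site when a unit current flows from $m$ to the last site. To the left of an anchor that precedes $n$, this potential stays between its extreme values on the anchor. So $|K_{nm}|\lesssim x$ if $n$ is joined to that anchor by $O(\ell)$ springs above $1/x$. By reciprocity the same holds if $m$ is so joined to an anchor on its right.

There are $b$ progressions going left from $n$ and $b$ going right from $m$, with no spring in common. Hence
\begin{equation}\label{Kbound}
|K_{nm}|\lesssim x\quad\text{unless at least $2b$ springs within $2\ell$ of $[n,m]$ are below }1/x .
\end{equation}

Suppose that there are at most $2b$ weak springs nearby and that $|K_{nm}|\lesssim\omega^{-0.1}$ fails. Each of the $2b$ paths contains exactly one weak spring. The two weak nearest-neighbor springs enclose a segment that contains $n$ and $m$. Every spring leaving this segment must be weak, since otherwise it leads to an anchor. A segment of two or more sites has at least $4b-2>2b$ such springs. So $n=m$, and the weak springs are those attached to $n$.

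We call $n$ an \emph{isolated rattler} if the weak springs in its window are exactly those attached to it. Its neighbors are joined to the left anchor through springs that are not weak, using $w_{n-1,n+1}$ where needed. Kirchhoff's law at $n$ then gives
\begin{equation}\label{Krat}
|K_{nn}-1/d_n|\lesssim\omega^{-0.1}.
\end{equation}

\section{Resonances}

Let $\zeta$ be the largest of $j$ given springs. It is independent of the ratios $w_e/\zeta$, and $\Prob(\zeta<x)=x^{js}$. Thus, conditionally on the ratios and on all other springs,
\begin{equation}\label{wegner}
\Prob(\zeta_1<\zeta<\zeta_2)\le js\,\ln(\zeta_2/\zeta_1)\ \Prob(\zeta<\zeta_2).
\end{equation}

Let $I$ be an interval of length $O(\ell)$. Compute $\bm K$ in $I$ enlarged by $3\ell$ on each side, and let $\bm K_I$ be its restriction to $I$. Define
\[
Y_I=\big\|(1-\lambda\bm K_I)^{-1}-1\big\|+\sum_{n\in I}\frac{\lambda}{|d_n-\lambda|}.
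\]
Call $I$ \emph{crowded} if the enlarged interval has more than $2b$ weak springs. We claim that
\begin{equation}\label{Ytail}
\Prob(Y_I>x)\lesssim\omega^{\beta-1}\min\{x^{-1/2},x^{-1}\}\qquad(x\ge\omega^{3/2}),
\end{equation}
with an extra factor $\omega^\epsilon$ if $I$ is also required to be crowded.

For $x\le2$, the first term of $Y_I$ exceeds $x$ only if $\|\lambda\bm K_I\|>x/3$. By \Eq{Kbound} this has probability $\lesssim(\lambda/x)^{2bs}+\omega^{10}$. That is within the claimed bound, because $(\beta-1)/2\le\min\{2bs,1/2\}$. Crowding needs one more weak spring.

For $x>2$, apply \Eq{wegner} to all the springs of the enlarged interval. The eigenvalues of $\lambda\bm K_I$ are $\zeta_l/\zeta$, with $\zeta_l$ determined by the ratios. The first term exceeds $x$ only if $|\zeta/\zeta_l-1|<1/x$ for some $l$. This has probability $\lesssim x^{-1}\Prob(\|\lambda\bm K_I\|>2/3)$. Given the ratios, crowding is an upper bound on $\zeta$, so it may be imposed on both sides.

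The second term of $Y_I$ obeys the same bounds by \Eq{dirichlet}. This proves \Eq{Ytail}.

\section{The equivalent chain}

Let $0<\delta<0.1$ be a small number, to be fixed in Section~X. Until then the exponents $\epsilon$ do not depend on $\delta$. Define local masses and compliances as follows.
\begin{itemize}
\item $m_n=d_n/(d_n-\lambda)$ if $n$ is an isolated rattler and $\lambda/|d_n-\lambda|\le\omega^{-1-\delta}$. Otherwise $m_n=1$.
\item $\tilde r_n=r'_n$ if $|r'_n|\le\omega^{2\theta-1}$, or if $n$ is an isolated cut and $|r'_n|\le\omega^{-1-\delta}$. Otherwise $\tilde r_n=0$.
\end{itemize}
The transfer matrix of this chain, and the envelope of a solution, are
\begin{equation}
\bm T_n=\begin{pmatrix}1&c\omega\tilde r_n\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-km_n&1\end{pmatrix},\qquad
V_n=\max_mU_me^{-\omega|n-m|},\qquad U_m=|v_m|+\omega^{-3}|f^\circ_m| .
\end{equation}

\noindent{\bf Reduction.}
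{\it There is an $\epsilon_0>0$ such that the following holds for every small $\delta$. Let $J$ have length at most $L_0=\lceil\ell\omega^{-\beta}\rceil$. With probability $1-O(\omega^{\delta/2})$, every solution of $(\bm W-\lambda)q=f$ in $J$, with $f$ supported on the first and last $b$ sites, satisfies}
\begin{equation}\label{reduction}
|v_{n+1}-\bm T_nv_n|\le e_nV_n,\qquad\sum_ne_n\le\omega^{\epsilon_0},\qquad |q_n|\lesssim\omega^{-1.1}V_n .
\end{equation}

To prove it, surround each weak spring by its $10\ell$-neighborhood, and call the connected components \emph{clusters}. With the stated probability all of the following hold:
\begin{itemize}
\item $J$ is regular, and no weak spring lies within $20\ell$ of its ends.
\item Every cluster has length $O(\ell)$. Indeed, $M$ weak springs in a given interval of length $30M\ell$ have probability $\lesssim\omega^{Ms/10}$, and $M$ can be any large constant.
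\item $Y_I\le\omega^{-1-\delta}$ for all intervals $I$ of that length, by \Eq{Ytail}.
\item $\tilde r_n=r'_n$ for all $n$, by Eqs.~(\ref{rtail}) and (\ref{noniso}).
\end{itemize}

We first bound $q$. Let $q^*_n=\max_m|q_m|e^{-\omega|n-m|}$. At a quiet site, Eqs.~(\ref{dual}), (\ref{decay}) and (\ref{quiet}) give $|q_n-\psi_n|\lesssim\omega^{1.9}(q^*_n+V_n)$. On a cluster $I$, the same bound holds for $(1-\lambda\bm K_I)q-\psi$, because the sites outside $I$ and within $\ell$ of it are quiet. Inverting gives $|q_n|\lesssim\omega^{-1.1}V_n+\omega^{0.8}q_n^*$ at every site. Taking envelopes and absorbing the last term yields $q^*_n\lesssim\omega^{-1.1}V_n$.

It follows that $|q_n|\lesssim V_n$ at quiet sites. Using this in \Eq{dual} once more, we get
\[
|q_n-\psi_n|\lesssim\omega^{1.9}V_n\ \ \text{outside the clusters},\qquad
|q_n-\psi_n|\lesssim(\omega^{1.9}+Y_I)V_n\ \ \text{on a cluster }I .
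\]

We now compare $q_n$ with $m_n\psi_n$. By Section~VII there are three kinds of cluster.
\begin{itemize}
\item On a crowded cluster, $|q_n-m_n\psi_n|\lesssim(\omega^{1.9}+Y_I)V_n$.
\item On an uncrowded cluster without a rattler, all entries of $\bm K_I$ are $\lesssim\omega^{-0.1}$. Hence $|q_n-m_n\psi_n|\lesssim\omega^{1.9}V_n$.
\item On the cluster of an isolated rattler, the only larger entry is the one in \Eq{Krat}. Thus $|q_n/m_n-\psi_n|\lesssim\omega^{1.9}(1+Y_I)V_n$ throughout $I$. Since $|m_n|\le1+Y_I$, we get $|q_n-m_n\psi_n|\lesssim(\omega^{1.9}+\omega^{0.8}Y_I)V_n$.
\end{itemize}

These errors enter \Eq{map} multiplied by $k$, and there are $\lesssim\omega^{-\beta}$ sites and possible intervals $I$. The terms $\omega^{1.9}$ therefore add up to $\lesssim\omega^{0.9}$. By \Eq{Ytail}, the mean of $\min\{Y_I,\omega^{-1.1}\}$ is $\lesssim\omega^{\beta-1}$, and crowded configurations contribute $\lesssim\omega^{\beta-1+\epsilon}$ to it. By Markov's inequality the total error coefficient is at most $\omega^\epsilon$, with probability $1-O(\omega^\epsilon)$.

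The compliance step magnifies this error by at most $C\omega^{-\delta}$. Finally, $\omega|r_n-\tilde r_n|$ is $O(\omega^\infty)$ in the bulk, and $O(\omega^{0.9})$ at the $O(\ell)$ bonds near the ends. This proves \Eq{reduction}.

\section{Beyond Born}

Let $\bm T_{nm}=\bm T_{n-1}\cdots\bm T_m$. We show that for real $|z|\le1/2$ and small $\delta$,
\begin{equation}\label{moments}
\ln\av{|\bm T_{nm}\bm x|^z}=\big(\Lambda(z)+o(1)\big)(n-m)\,\omega^\beta+o(1),\qquad\Lambda(-1+2iu)\equiv-\Theta(u),
\end{equation}
uniformly in $n\ge m$ and in the real unit vector $\bm x$.

\emph{The kicks.} Define the mass and compliance kicks
\[
y_{2n}=k(m_n-\bar m)/2,\qquad y_{2n+1}=c\omega(\tilde r_n-\bar r)/2 .
\]
The constants are chosen by continuity so that $\av{\chi(y_j)}=0$, where $\chi(y)$ is $y$ clipped to $[-1,1]$. By Eqs.~(\ref{rtail}) and (\ref{Ytail}), clipping changes a mean by $\lesssim\omega^\beta$, and $\av{|m_n-1|}\lesssim\omega^{\beta-1}$. With Appendix~A this gives
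\[
\bar m=1+O(\omega^\epsilon),\qquad \bar r=\mu+O(\omega^\epsilon),\qquad \av{|y_{2n}|}\lesssim\omega^\beta .
\]

The transfer matrix with parameters $\bar m,\bar r$ is conjugate to a rotation by $k(1+o(1))$, through a matrix that tends to the identity. In the co-rotating frame the evolution is
\begin{equation}
\bm x_{j+1}=(1+2y_j\bm E_j)\,\bm x_j .
\end{equation}
Here $\bm E_j$ is deterministic and nilpotent, with norm $1+o(1)$. It turns by the rotation angle when $j\to j+2$. Groups of kicks more than $D=22\ell$ steps apart are independent.

Call a kick \emph{large} if $|y_j|>\omega^\theta$, and \emph{small} otherwise. Large kicks come from isolated cuts or rattlers, so they are at least $4\ell$ sites apart. They are bounded by $C\omega^{-\delta}$. Hence any product of at most $4D$ consecutive steps has norm at most $\omega^{-C\delta}$, with $C$ independent of $\delta$.

By Eqs.~(\ref{dirichlet}) and (\ref{rcut}), for fixed $y>0$,
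\begin{equation}\label{levy}
\Prob(y_{2n+1}>y)\simeq\frac{\Gamma(1+s)^B}{\Gamma(1+S)}\Big(\frac{c\omega}{2y}\Big)^S,\qquad
\Prob(\pm y_{2n}>y)\simeq\frac{\Gamma(1+s)^{2b}}{2c\,\Gamma(2bs)}\,\frac{\omega^Q}{y}.
\end{equation}
Up to a constant factor these are upper bounds for all $y\ge\omega^\theta$. Large compliance kicks are positive. Let $\nu_j(dy)$ be the measure whose tails are the limits of \Eq{levy} divided by $\omega^\beta$. It vanishes unless the corresponding exponent equals $\beta$.

\emph{Pairs of kicks.} Put $\hat y=\min\{|y|,1\}$, so that $\av{\hat y_j^2}\lesssim\omega^\beta$. The following kicks contribute only $O(\omega^{\beta+\epsilon})$ to this mean:
\begin{itemize}
\item small mass kicks, because $\av{|y_{2n}|}\lesssim\omega^\beta$;
\item small compliance kicks if $\beta<2$, by \Eq{rtail};
\item large compliance kicks if $\beta=2$, because then $S>2$.
\end{itemize}
By the Cauchy--Schwarz inequality, a pair containing one of these contributes $O(\omega^{\beta+\epsilon})$ to $\av{\hat y_i\hat y_j}$. Two large kicks constrain disjoint sets of springs, so their probability is $O(\omega^{2\beta(1-\theta)})$. A small kick paired with a mass kick contributes $\lesssim\omega^{\theta+\beta}$. Thus
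\begin{equation}\label{pairs}
\av{\hat y_i\hat y_j}\le\omega^{\beta+\epsilon}\qquad(i\ne j),
\end{equation}
apart from the contribution of two small compliance kicks when $\beta=2$.

\emph{One step.} Let $F$ be smooth away from the origin and homogeneous of degree $z$. Write $\Delta_j(\bm x)=F(\bm x+2y_j\bm E_j\bm x)-F(\bm x)$, $\partial_j=(\bm E_j\bm x)\cdot\nabla$ and $\rho_j=\av{|\bm x_j|^z}$. Then
\begin{equation}\label{split}
\av{F(\bm x_{j+1})}-\av{F(\bm x_j)}=\av{\Delta_j(\bm x_{j-D})}+\sum_{i=j-D}^{j-1}\av{\Delta_j(\bm x_{i+1})-\Delta_j(\bm x_i)} .
\end{equation}
In the first term $y_j$ is independent of $\bm x_{j-D}$, so we may subtract $2\chi(y_j)\partial_jF$. For $|\bm x|=1$ the remainder is $2y^2\partial_j^2F+O(|y|^3)$ at small $y$, and $O(|y|^{1/2})$ at large $y$. The tail bounds then allow us to replace the law of the large kicks by $\omega^\beta\nu_j$.

The $i$th summand in \Eq{split} is bounded by $\omega^{-C\delta}\av{\hat y_i\hat y_j}\rho_{j-2D}$. For small $\delta$ it is negligible by \Eq{pairs}, except for two small compliance kicks when $\beta=2$. For those, Taylor expansion and $\bm E_i-\bm E_j=O(\omega D)$ give
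\[
4y_iy_j\,\partial_j^2F(\bm x_i)+O\big(\omega^\theta|y_iy_j|\,|\bm x_i|^z\big).
\]
Replacing $\bm x_i$ by $\bm x_{j-2D}$ costs at most $\omega^{\theta-C\delta}\sum_l\av{\hat y_i\hat y_l}\rho_{j-3D}$, where $l$ runs over the intervening steps. This cost and the Taylor remainder are both $\lesssim\omega^{2+\theta-C\delta}\rho_{j-3D}$.

After the replacement the average factorizes. By Appendix~A, the compliance kicks have $\av{y_j^2}+2\sum_{i<j}\av{y_iy_j}\simeq c^2\sigma^2\omega^2/4$. So, up to $o(\omega^\beta)\max_{j-3D\le i\le j}\rho_i$, the right side of \Eq{split} is $\omega^\beta$ times the average of
\begin{equation}\label{generator}
\mathcal L_jF=\int\big[F(\bm x+2y\bm E_j\bm x)-F(\bm x)-2\chi(y)\partial_jF\big]\nu_j(dy)+\frac{c^2\sigma^2}{2}\,\partial_j^2F .
\end{equation}
Each piece is evaluated at $\bm x_{j-D}$ or $\bm x_{j-2D}$. The last term is present only for compliance kicks with $\beta=2$. In the first $3D$ steps the covariance sum may be incomplete, which changes the total by only $O(D\omega^\beta)$.

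\emph{Phase averaging.} Taking $F=|\bm x|^z$, induction gives $\rho_{j+1}/\rho_j=1+O(\omega^\beta)$. A half turn of $\bm E_j$ takes $O(1/\omega)$ steps. During it, $\av{F(\bm x_j)}$ changes by $O(\omega^{\beta-1})\rho_j$ for every smooth $F$. By trigonometric approximation the change is $o(\rho_j)$ for a continuous homogeneous $F$, uniformly over its rotations.

We may therefore freeze $\bm x$ during a half turn, and the sum of $\mathcal L_j|\bm x|^z$ becomes a Riemann sum over the angle. For a real matrix with unit determinant, Laplace's integral reads
\begin{equation}\label{laplace}
\text{mean of }|\bm T\bm x|^z\text{ over unit vectors}\ =\ P_{z/2}\big(\|\bm T\|^2/2\big).
\end{equation}
Here and below $\|\bm T\|$ is the Frobenius norm. The angular mean of \Eq{generator}, summed over the two kinds of kick, is thus
\[
\int\big[P_{z/2}(1+2y^2)-1\big](\nu_{2n}+\nu_{2n+1})(dy)+\frac{c^2\sigma^2}{8}\,z\Big(1+\frac z2\Big),
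\]
again with the last term only for $\beta=2$.

The Mellin transform of $P_\nu(1+2x)={}_2F_1(-\nu,\nu+1;1;-x)$ \cite{MOS} gives, for $0<a<2$ and $|\text{Im}\,u|<(1+a)/2$,
\[
\int_0^\infty\big[1-P_{-\frac12+iu}(1+2y^2)\big]\frac{a\,dy}{y^{1+a}}=\frac{\pi\,\Psi_a(u)}{2\sin(\pi a/2)} .
\]
With \Eq{levy}, the angular mean is $\Lambda(z)$. Iterating over half turns proves \Eq{moments}. Note that $\omega^\beta\Lambda'(0)=\gamma$ and $\Lambda(-1/2)<0$.

\emph{Uniform growth.} Put $N=\lfloor\epsilon_0\ln(1/\omega)/(20\gamma)\rfloor$ and $Z=e^{\gamma N}\simeq\omega^{-\epsilon_0/20}$. In an interval of length $L_0$, with probability $1-O(\omega^\epsilon)$,
\begin{equation}\label{growth}
Z^{-0.1}\le\|\bm T_{nm}\|\,e^{-\gamma(n-m)}\le Z^{0.1}\qquad\text{whenever }0\le n-m\le5N .
\end{equation}
To see this, take a grid of spacing $\lfloor\omega^{-\beta}\rfloor$, which has $O(\ell)$ points. Between grid points the bound holds with $Z^{\pm0.05}$, by Markov's inequality and \Eq{moments} for small $z$ of either sign.

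Within a grid cell, stop when the partial product first exceeds $Z^{0.02}$. The next $D$ steps have norm at most $\omega^{-C\delta}$. The rest of the cell is independent of the stopped past, and has norm at most $C$ with probability at least $1/2$. So the stopping probability is at most twice the probability that the whole cell exceeds $Z^{0.02}\omega^{C\delta}/C$. For small $\delta$ this is $O(\omega^\epsilon)$, by \Eq{moments} with $z=1/2$. Since $\|\bm T^{-1}\|=\|\bm T\|$, \Eq{growth} follows. We now fix $\delta$.

\section{The average transmission}

Call an interval \emph{good} if Eqs.~(\ref{reduction}) and (\ref{growth}) hold in it. This has probability $1-O(\omega^\epsilon)$. Summing the errors in \Eq{reduction}, forward or backward, gives
\begin{equation}\label{duhamel}
|v_n-\bm T_{nm}v_m|\le Z^{-10}\max_{l\text{ between }m,n}V_l\qquad(|n-m|\le5N),
\end{equation}
where $\bm T_{mn}=\bm T_{nm}^{-1}$.

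Apply this to a good sample with $L\le5N$, where $f^\circ=0$. It gives $\max|v_n|\le2Z^{5.1}|v_1|$, and hence $v_{L+1}=\bm Tv_1+o(|v_1|)$ with $\bm T=\bm T_{L+1,1}$. By \Eq{gv},
\begin{equation}\label{gT}
g=\frac{4+o(1)}{2+\|\bm T\|^2}.
\end{equation}

Now let $L\omega^\beta\to t$. By \Eq{moments}, $\|\bm T\|$ has a bounded moment of order $1/2$, so $1/g$ is tight. In the strip $-2<\text{Re}\,z<0$ the functions $\av{P_{z/2}(2/g-1)}$ are analytic and bounded by one. By Eqs.~(\ref{moments}), (\ref{laplace}) and (\ref{gT}) they converge to $e^{t\Lambda(z)}$ for $-1/2<z<0$. Vitali's theorem extends the convergence to the strip, which proves \Eq{law}.

The left side of \Eq{law} is the Mehler--Fock transform of the distribution of $2/g-1$. This transform determines a probability measure, so $g$ converges in distribution. Differentiating the limit at $z=0$ gives $\av{\ln g}=-2\gamma L$. Finally, \Eq{gmean} follows by dominated convergence from Mehler's formula \cite{MOS},
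\[
\frac{2}{1+x}=\int_0^\infty du\,\frac{2\pi u\tanh(\pi u)}{\cosh(\pi u)}\,P_{-\frac12+iu}(x),\qquad x\ge1 .
\]

\section{Localization}

To integrate over frequency we need a bound for large $t=L\omega^\beta$. For $L\le5N$, \Eq{gT} and \Eq{moments} with $z=-1/2$ give
\begin{equation}\label{short}
\av g\le Ce^{-\epsilon t}+C\omega^\epsilon .
\end{equation}

For a longer good interval, take a nonzero solution and a site $n_0$. Let $n$ maximize $U_ne^{-\gamma|n-n_0|/2}$. Since $\gamma<\omega$, we have $V_m\le U_ne^{\gamma|m-n|/2}$ for all $m$.

\emph{The maximum lies within $N$ of an end.} Otherwise $U_n=|v_n|$. Let $\bm T_\pm=\bm T_{n\pm N,n}$. The matrix $\bm T_+^T\bm T_++\bm T_-^T\bm T_-$ has determinant $2+\|\bm T_{n+N,n-N}\|^2\ge Z^{3.8}$, and trace at most $2Z^{2.2}$. Its lower eigenvalue is at least their ratio. So $|\bm T_\pm v_n|\ge Z^{0.8}|v_n|/2$ for one of the signs. By \Eq{duhamel}, $|v_{n\pm N}|>Z^{1/2}|v_n|$ for that sign, which contradicts maximality.

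\emph{Samples with $5N\le L\le L_0$.} Take $n_0=1$, and note that $|\bm T_{m1}v_1|=\|\bm T_{m1}\|\,|q_1|$. If $n\le N+1$, Eqs.~(\ref{growth}) and (\ref{duhamel}) bound the weighted maximum by $2Z^{0.6}|q_1|$. They also show that the weighted value at $2N+1$ is at least $Z^{0.9}|q_1|/2$, which is a contradiction.

So $n\ge L+1-N$. Then $|v_n|\le2Z^{1.1}|v_{L+1}|$ and $|v_1|\le Z^{-2}|v_n|$. By \Eq{gv}, $g\le CZ^{-1.8}$, and therefore $\av g\le C\omega^\epsilon$. Together with \Eq{short} and $t\le\ell+1$, this gives
\begin{equation}\label{dominate}
\av g\le Ce^{-\epsilon\sqrt t}\qquad(L\le L_0).
\end{equation}

\emph{Samples with $L>L_0$.} Take $\lfloor L/L_0\rfloor$ disjoint boxes of length $L_0$. In each box the response solves the equation of the free box, with forces on its first and last $b$ sites.

In a good box, choose $n_0$ within $2b$ of the center. The maximum is near an end, so $V_{n_0}\le e^{-\gamma L_0/5}\max U_m$. Moreover $\max U_m\le\omega^{-C}\max|q_m|$. By \Eq{reduction}, $|q_{n_0}|\le O(\omega^\infty)\max|q_m|$. This conclusion, required of all solutions in the box, depends only on the springs of that box. It therefore holds independently in different boxes.

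Call the sample \emph{opaque} at $\omega$ if its response has $|q_n|\le L^{-5}\max|q_m|$ on some $2b$ consecutive sites. Put $\omega_*=L^{-1/(64S)}$. For $\omega\le\omega_*$ and large $L$, one such box makes the sample opaque. Since $t\ge\ell$,
\begin{equation}\label{opaque}
\Prob(\text{not opaque})\le\omega^{\epsilon\lfloor L/L_0\rfloor}\le e^{-\epsilon\sqrt t}\qquad(\omega\le\omega_*,\ L>L_0).
\end{equation}
For $\omega>\omega_*$, Appendix~B bounds this probability by $2^{-\sqrt L}$.

\section{Heat conductance}

The energy flux is the same through every bond $j$:
\[
\eta\omega|q_1|^2=\Big|\text{Im}\sum_{n\le j<m}w_{nm}\bar q_nq_m\Big| .
\]
An opaque sample therefore has $g\le C\omega L^{-10}\sum_n|q_n|^2$.

Give mass $n$ a unit impulse. The energy absorbed at site $L$ is at most $1/2$. By reciprocity and Plancherel's theorem this means $\int_0^\infty\omega^2|q_n|^2d\omega\le\pi/(2\eta)$. Hence the opaque frequencies above $1/L$ contribute $O(L^{-8})$ to $G$. The frequencies below $1/L$ contribute at most $1/L$.

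Since $\|\bm W\|\le4b$, we have $g\le C/(1+\omega^2)$. So the remaining frequencies above $\omega_*$ contribute $O(2^{-\sqrt L})$ to $\av G$. All three contributions are $o(L^{-1/\beta})$.

In what is left, substitute $\omega=(t/L)^{1/\beta}$. Equations~(\ref{dominate}) and (\ref{opaque}) justify dominated convergence, and the pointwise limit is \Eq{gmean}. The frequency integral is
\[
\int_0^\infty e^{-L\omega^\beta\Theta}d\omega=\Gamma(1+1/\beta)\,(L\Theta)^{-1/\beta},
\]
which proves \Eq{main}.

It remains to consider other contacts. Apart from finitely many frequencies, the sample relates $(q_1,-f_1/\omega)$ to $(q_L,f_L/\omega)$ by a real matrix $\bm M$. This matrix does not depend on $\eta$, and it has unit determinant by reciprocity. As in \Eq{gv},
\[
g=\frac{4}{2+M_{11}^2+M_{22}^2+\eta^2M_{12}^2+\eta^{-2}M_{21}^2}.
\]
Thus $G$ differs from its matched value by a factor of at most $\max\{\eta/c,c/\eta\}^2$. This completes the proof of the main result.

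\section{Conclusions}

The conductance exponent of a glassy banded network is $\alpha=1/\beta$. For $2\le b\le15$, $\beta$ is that of the nearest-neighbor chain with $s$ replaced by $sb(b+1)/2$. For $b\ge16$ there are three regimes:
\begin{equation}
\alpha=\begin{cases}
\dfrac{2}{sb(b+1)}, & \dfrac{2}{b(b+1)}<s\le\dfrac{2}{b(b-7)},\\[3mm]
\dfrac{1}{1+4bs}, & \dfrac{2}{b(b-7)}\le s\le\dfrac1{4b},\\[3mm]
\dfrac12, & s\ge\dfrac1{4b}.
\end{cases}
\end{equation}

Inside the middle regime the transmission statistics are those of Cauchy disorder, whatever the value of $\beta$. The moments of the local resistance do not reveal this regime. For example, $b=40$ and $s=1/320$ give $S>2$, hence a finite $\sigma^2$, and yet $\alpha=2/3$. At any fixed $S>1$ and large $b$ one has $\alpha=(b+1)/(b+1+8S)$, which approaches the Fourier value.

These statements are asymptotic. The error terms are small powers of $\omega$, and the proof gives no useful estimate of the crossover length. We have not treated $S\le1$, the marginal case $S=\beta=2$, or the sample-to-sample fluctuations of $G$.

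\appendix

\section{The infinite resistor network}

Let $\omega$ run through $2^{-j}$. Locality and the Borel--Cantelli lemma show that $r'_n$ converges almost surely, and the limit defines the stationary ergodic sequence $r_n$. They also give $|r_n-r'_n|\le\omega^5$ outside an event of probability $O(\omega^{10})$.

Using \Eq{rtail} with $\omega=1/x$ shows that $\av{|r_0|^p}<\infty$ for $p<\min\{S,10\}$. H\"older's inequality and $|\tilde r_n|\le\omega^{-1.1}$ then give
\begin{equation}\label{Lp}
\av{|r_n-\tilde r_n|^p}\le\omega^{\epsilon}
\end{equation}
for $p=1$, and also for $p=2$ if $S>2$.

The sequence $\tilde r_n$ has dependence range $O(\ell)$. For $S>2$ it follows that $|\text{Cov}(r_0,r_n)|\le Ce^{-\epsilon\sqrt{|n|}}$. So $\sigma^2$ is finite, and it is the limit of the corresponding sums for $\tilde r_n$.

In a sample of length $L=\lfloor1/\omega\rfloor$ the total resistance is $\sum_{ij}R_{ij}\ge(L-1)/\|\bm A\|\ge(L-1)/b^3$. With probability tending to one, the bonds near the ends contribute $\lesssim\omega^{-0.1}$. Locality and the ergodic theorem give $\mu\ge b^{-3}$.

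To see that $\sigma^2>0$, replace $w=w_{0,1}$ by an independent copy $\check w$. The resolvent identity in a finite interval gives $\check r_n-r_n=-(\check w-w)R_{n0}\check r_0$. Hence $\check r_0/r_0$ lies between $1$ and $w/\check w$ whenever $r_0\neq0$, and
\[
\sum_n(\check r_n-r_n)=-(\check w-w)\,r_0\check r_0 .
\]
This passes to the infinite network by the decay of $R_{n0}$. The sum converges absolutely in mean by \Eq{Lp}. Therefore
\[
\sum_n\text{Cov}(r_n,w)=-\tfrac12\av{(\check w-w)^2r_0\check r_0}<0 .
\]
If $\sigma^2$ vanished, the Cauchy--Schwarz inequality for $\sum_{n\le L}r_n$ and $\sum_{n\le L}w_{n,n+1}$ would force this sum to vanish.

\section{High frequencies}

Let $w_*=L^{-1/(4S)}$ and $\omega>\omega_*$, so that $\lambda^2>w_*^{1/4}$. Call a bond a \emph{barrier} if all the springs that span it are below $w_*$. This has probability $L^{-1/4}$.

Let $\bm H$ be the matrix $\bm W$ of a free segment, and let $\mathcal G=(\bm H-\lambda)^{-1}$, which exists almost surely. Call the segment \emph{resonant} if $|\mathcal G_{nm}|>w_*^{-1/2}$ for some $n,m$ among its first and last $b$ sites. Let $\bm H_1\ge0$ be the part of $\bm H$ due to the springs that touch these sites. The identity $\lambda^2\mathcal G=\bm H\mathcal G\bm H-\bm H-\lambda$ gives
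\[
|\mathcal G_{nm}|\le C\lambda^{-2}\big(\|\bm H_1^{1/2}\mathcal G\bm H_1^{1/2}\|+1\big)+\lambda^{-1}.
\]

Let $\zeta$ be the largest spring in $\bm H_1$, and condition on the ratios and on the other springs. By the resolvent identity, $\bm H_1^{1/2}\mathcal G\bm H_1^{1/2}$ has a bounded number of nonzero eigenvalues, of the form $\zeta/(\zeta-\zeta_l)$ with $\zeta_l$ independent of $\zeta$. By \Eq{wegner}, a segment of any length is resonant with probability at most $Cw_*^{1/4}$.

Put $M=\lceil50S\rceil$. In the interior of the sample take a group of $2M+1$ stretches of length $L^{1/4}\ln L$, separated by $2b$ sites. With probability tending to one, each stretch contains a barrier.

The springs of the segment between two bonds are independent of those that span these bonds. So the expected number of pairs of barriers, in different stretches, that enclose a resonant segment is $O(w_*^{1/4}\ln^2L)$. For large $L$, with probability at least $1/2$, the group therefore contains $2M+1$ barriers with nonresonant segments between them.

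Let $h_j$ be the maximum of $|q_n|$ on the $2b$ sites around the $j$th barrier. That barrier exerts forces of at most $Cw_*h_j$ on the adjacent segments. Hence $h_j\le Cw_*^{1/2}\max\{h_{j-1},h_j,h_{j+1}\}$ for the interior barriers. Iterating $M$ times bounds the middle one by
\[
(Cw_*^{1/2})^M\max|q_n|\le L^{-5}\max|q_n| ,
\]
so the sample is opaque. There are more than $\sqrt L$ independent groups, which gives the bound $2^{-\sqrt L}$ used in Section~XII.

\end{document}
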